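# The h-principle for Lagrangian embeddings in locally conformally symplectic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a closed connected half-dimensional submanifold of a locally conformally symplectic manifold of dimension at least four, and suppose that the Lee class is nonzero on $L$. We prove that $L$ is isotopic to a Lagrangian, by a $C^0$-small isotopy, whenever algebraic topology permits. In dimension at least six we define loose exact Lagrangians and classify them up to Hamiltonian isotopy, also in families. This reduces the existence problem for exact Lagrangians in twisted cotangent bundles to differential topology. It also gives displaceable exact Lagrangians with arbitrarily large Novikov homology.

## 1. Introduction

For a closed 1-form $\eta$ put $d_\eta\alpha=d\alpha-\eta\wedge\alpha$. A *locally conformally symplectic* (lcs) manifold $(X^{2n},\omega,\eta)$ carries a nondegenerate 2-form $\omega$ with $d_\eta\omega=0$. Its *Lee class* is $[\eta]$. It is *exact* if a form $\lambda$ with $\omega=d_\eta\lambda$ is given.

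Throughout, $L$ is a closed connected $n$-manifold. An embedding $f:L\to X$ is *Lagrangian* if $f^*\omega=0$, and *exact Lagrangian* if $f^*\lambda=d_{f^*\eta}z$ for some function $z$. The basic exact lcs manifold is the twisted cotangent bundle $T^*_\beta M$, with the canonical form $\lambda_0$ and with $\eta$ the pullback of a closed 1-form $\beta$ on $M$.

### Previous results

For $\beta=0$, every closed exact Lagrangian in $T^*M$ projects to the closed manifold $M$ by a simple homotopy equivalence [AK]. Currier [Cu1] asked what remains of this when $[\beta]\ne0$. He gave counterexamples and recovered the conclusion in the absence of essential Liouville chords. He also proved one general constraint: $[\beta]$ restricts nontrivially to every closed exact Lagrangian.

Chantraine and Murphy [CM] proved that a Lagrangian with nonzero Novikov homology cannot be displaced by a $C^0$-small Hamiltonian isotopy. For the zero section of $T^*_\beta M$ they need no smallness. Further rigidity results are in [Cu2, BCS].

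On the flexible side, lcs structures themselves satisfy an existence h-principle [EMu2, BM]. For Lagrangians, the closest results concern symplectic manifolds with a negative end. Eliashberg and Murphy [EMu1] proved an existence h-principle for Lagrangians with a loose negative end when $n\geq3$; see also [DRG]. Dimitroglou Rizell [DR] approximated totally real concordances in four-dimensional symplectizations by Lagrangian concordances with stabilized ends. Closing up such cobordisms gives examples in special lcs manifolds such as $S^1\times Y$. To my knowledge, no general existence or classification theorem for closed Lagrangians in lcs manifolds was known.

### New results

A *formal Lagrangian embedding* is an embedding $f:L\to X$ together with a homotopy of monomorphisms $\Phi_s:TL\to f^*TX$ such that $\Phi_0=df$ and $\Phi_1$ has Lagrangian image.

**Theorem A (existence).** *Let $(X,\omega,\eta)$ be any lcs manifold of dimension $2n\ge4$, and let $f:L\to X$ be an embedding with $[f^*\eta]\neq0$. Then $f$ is isotopic to a Lagrangian embedding if and only if $f$ underlies a formal Lagrangian embedding and $f^*\omega$ is $d_{f^*\eta}$-exact. In that case one can arrange all of the following.*

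1. *The isotopy is arbitrarily $C^0$-small.*
2. *If $X$ is exact, the Lagrangian is exact.*
3. *If $n\ge3$, the Lagrangian is formally isotopic to any prescribed formal Lagrangian embedding $(f,\Phi_s)$.*

No rationality or size condition is imposed on the Lee class, and $f^*\eta$ may have zeros. The hypothesis $[f^*\eta]\neq0$ cannot be dropped, by Currier's constraint.

Now let $X$ be exact and fix a nonzero class in $H^1(L;\mathbb R)$. Let $\mathcal L$ and $\mathcal F$ be the spaces of exact Lagrangian and of formal Lagrangian embeddings that pull $[\eta]$ back to this class. For a compact manifold $K$, let $[K,\cdot\,]$ denote smooth $K$-families up to smooth homotopy. In Section 6 we define a *stabilization* $S$, which inserts $S^1\times(\text{loose Legendrian disc})$ along a loop on which $\eta$ has nonzero period.

**Theorem B (classification).** *Let $n\ge3$. The map $S:[K,\mathcal L]\to[K,\mathcal L]$ is independent of all choices, preserves formal classes, and satisfies $S^2=S$. The forgetful map restricts to a bijection*
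$$S\big([K,\mathcal L]\big)\longrightarrow [K,\mathcal F].$$

Call an exact Lagrangian embedding *loose* if it is Hamiltonian isotopic to a stabilization. When $K$ is a point, the theorem says that **every formal class contains exactly one loose exact Lagrangian up to Hamiltonian isotopy**. The zero section of $T^*_\beta M$ is never loose (Proposition 8.1), so looseness cannot be omitted. Section 7 also gives a stable classification for $n=2$.

Theorem A and Currier's constraint answer his question. Let $M$ be closed and connected, with $n\geq2$ and $[\beta]\ne0$. A map $u:L\to M$ is homotopic to the projection of an exact Lagrangian in $T^*_\beta M$ if and only if $u^*[\beta]\neq0$ and $u$ is homotopic to the projection of a formal Lagrangian embedding. Here are explicit consequences of Theorem A.

**Corollary C.** *Let $L$ be oriented. In (1) and (2), let $M$ be closed, connected and oriented, let $[\beta]\neq0$, and let $u:L\to M$ be surjective on $\pi_1$.*

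1. *If $n=3$, then $u$ is homotopic to the projection of an exact Lagrangian embedding in $T^*_\beta M$.*
2. *If $n\ge4$ is even, this holds if and only if $TL\otimes\mathbb C\cong u^*TM\otimes\mathbb C$ and $\chi(L)=(\deg u)^2\chi(M)$.*
3. *If $n=3$ and $b_1(L)>0$, then $L$ has a Lagrangian embedding in every lcs 6-manifold $X$ with nonzero Lee class. It can be taken exact if $X$ is exact.*
4. *A surface $L\subset X^4$ with $[\eta|_L]\ne0$ is isotopic to a Lagrangian if and only if $\langle c_1(X),L\rangle=0$ and $L\cdot L=-\chi(L)$.*

In particular, for closed connected $M^3$ and $[\beta]\neq0$, the closed connected orientable 3-manifolds occurring as exact Lagrangians in $T^*_\beta M$ are precisely those with $b_1>0$.

**Corollary D.** *Let $n\geq3$ and let $f$ be loose. Every embedding smoothly isotopic to $f$ is a $C^0$-limit of Hamiltonian images of $f$. In particular, $f(L)$ is Hamiltonian displaceable if $\chi(L)=0$.*

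For example, let $M$ be the connected sum of $k\geq2$ copies of $S^1\times S^2$, with any $[\beta]\neq0$. Since $\pi_1M$ is free of rank $k$, the first Novikov Betti number is $k-1$. Yet the stabilized zero section of $T^*_\beta M$ can be displaced both from itself and from the zero section. So the Lagrangian Arnold inequality fails for general exact Lagrangians, even in twisted cotangent bundles, and the smallness hypothesis in [CM] is necessary.

### The method

We reduce the problem to approximating the graph of an arbitrary 1-form in $T^*_\beta L$ by embedded exact Lagrangians. Holonomic approximation moves the whole error into one solid torus on which $\beta=-dt$. There we must invert $\partial_t+1$ on periodic functions. The inverse is an average against a probability measure, so it preserves convex conditions. We arrange for embeddedness to follow from a convex condition by using zigzag fronts that all have the same folds.

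The reduction to graphs is modelled on [Mu, §2]. Approximation of jets by embedded zigzag fronts comes from [EMi2, dPT], and zigzags were used to produce Lagrangian concordances in [DR]. The new ingredient is the combination of averaging with convex families of fronts (Lemmas 3.2 and 4.2). We do not use the Lagrangian caps theorem.

## 2. Preliminaries

Families are smooth and are parametrized by compact manifolds, possibly with corners. Pullbacks of $\beta$ to $T^*L$ are also written $\beta$. We write $\pi:T^*L\to L$ for the projection and $\omega_0=d_\beta\lambda_0$. We use the identities
$$d_{\eta+d\phi}(e^\phi\alpha)=e^\phi d_\eta\alpha,\qquad \mathrm{Lie}_V\alpha=\iota_Vd_\eta\alpha+d_\eta\iota_V\alpha+\eta(V)\alpha. \tag{2.1}$$

An open embedding $\Psi:(X',\lambda',\eta')\to(X,\lambda,\eta)$ is an *exact map* if $\Psi^*\eta=\eta'+d\phi$ and $e^{-\phi}\Psi^*\lambda-\lambda'$ is $d_{\eta'}$-exact for some function $\phi$. Exact maps preserve exact Lagrangians. Examples in $T^*_\beta L$ are fibrewise multiplication by a positive constant and fibrewise translation by $d_\beta h$.

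Hamiltonian vector fields are defined by $\iota_V\omega=-d_\eta H$, and their flows are exact maps by (2.1). Conversely, let $f_s$ be an isotopy with $f_s^*\lambda=d_{f_s^*\eta}z_s$, and put $V=\partial_sf_s$. Differentiation gives
$$f_s^*(\iota_V\omega)=d_{f_s^*\eta}\big(\dot z_s-\lambda(V)-\eta(V)z_s\big).$$
Hence there are compactly supported functions $H_s$ with $-d_\eta H_s=\iota_V\omega$ along $f_s(L)$. So paths in $\mathcal L$ are induced by Hamiltonian isotopies.

We use three known h-principles.

**(HA) Holonomic approximation** [EMi1, §3.1]. Let $A\subset V$ be a polyhedron of positive codimension and $\sigma$ a section of $J^1(V,\mathbb R^N)$. There are an arbitrarily $C^0$-small diffeomorphism $\psi$ of $V$ and a map $h$, defined near $\psi(A)$, such that $j^1h$ is arbitrarily $C^0$-close to $\sigma$. If $\sigma$ is holonomic near a subpolyhedron, one can take $\psi=\mathrm{id}$ and $j^1h=\sigma$ near it.

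**(TR) Totally real embeddings** [Gr, §2.4.5], [EMi1, §19.4]. Fix an almost complex structure $J$ on $X$. Define formal totally real embeddings as above, with $\Phi_1$ totally real. Every family of these is homotopic to a family of genuine totally real embeddings, with arbitrarily $C^0$-small underlying isotopies. The homotopy can be taken constant over a closed set of parameters near which the family is already genuine.

**(LL) Loose Legendrians** [Mu], [CE, Ch. 7], [EMu1, Prop. 2.1]. Let $m\ge2$. Consider genuine and formal Legendrian embeddings $\mathbb R^m\to J^1\mathbb R^m$ that equal the zero section outside a compact set, up to compactly supported isotopy. Every formal class contains a loose Legendrian, and formally isotopic loose Legendrians are Legendrian isotopic. Here a connected Legendrian is loose if it contains a certain local model.

We do not use (LL) for parts (1) and (2) of Theorem A.

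## 3. Tubes, patterns and averaging

In Sections 3–5, $\beta$ is a closed non-exact 1-form on $L$, and $m=n-1\geq1$. Fix a Riemannian metric on $L$. Let $D\subset\mathbb R^m$ be the closed unit ball and $S_c=\mathbb R/c\mathbb Z$.

A *tube* is an embedding $\tau:S_c\times D\to L$, for some $c>0$, together with a function $\gamma$ such that $\tau^*\beta=-dt+d\gamma$.

Tubes exist. Some embedded circle has nonzero period. If its normal bundle is nonorientable, replace it by the boundary of a thin Möbius band around it. Then orient the circle so that its period is $-c<0$.

By (2.1), the cotangent lift of $\tau$ and fibrewise multiplication by $e^\gamma$ give an exact identification of $T^*_{-dt}(S_c\times D)$ with the part of $T^*_\beta L$ over the tube. We always use this identification. In this model,
$$d_{-dt}z=(\partial_tz+z)\,dt+d_xz .$$
On $c$-periodic functions, $\partial_t+1$ has the two-sided inverse
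$$w\longmapsto\bar w,\qquad \bar w(t)=\int_0^\infty e^{-s}\,w(t-s)\,ds. \tag{3.1}$$
In particular, $d_\beta z$ determines $z$ on the core of a tube, and then everywhere by integration along paths. So primitives of exact Lagrangians are unique and depend smoothly on parameters.

A *pattern* is a Legendrian embedding
$$P=(\varphi,z,p):D\to J^1D=D\times\mathbb R\times\mathbb R^m,\qquad dz=p\cdot d\varphi,$$
that equals $y\mapsto(y,0,0)$ near $\partial D$ and satisfies $\varphi(\operatorname{int}D)\subset\operatorname{int}D$. Its *front* is $(\varphi,z)$. It is *formally trivial* if it is formally Legendrian isotopic to the zero section in $J^1(\operatorname{int}D)$, with compact support.

Define $e_{\tau,P}:L\to T^*_\beta L$ to be the zero section outside the tube, and inside it put
$$e_{\tau,P}(t,y)=\big(t,\varphi(y);\ z(y)\,dt+p(y)\cdot dx\big).$$

**Lemma 3.1.** *The map $e_{\tau,P}$ is an exact Lagrangian embedding. If $P$ is formally trivial, then $e_{\tau,P}$ is formally Lagrangian isotopic to the zero section inside any disc bundle that contains it.*

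*Proof.* Identify $T^*(S_c\times D)$ with $S_c\times J^1D$ by writing covectors as $z\,dt+p\cdot dx$. Then $e_{\tau,P}=\mathrm{id}\times P$ is an embedding, and it pulls $\lambda_0$ back to $z\,dt+dz=d_{-dt}z$.

With $\alpha=dz-p\cdot dx$ we have $\omega_0=-(d\alpha+dt\wedge\alpha)$. So the sum of $\mathbb R\partial_t$ and a Legendrian plane is Lagrangian. The product of $S_c$ with a formal Legendrian isotopy is therefore a formal Lagrangian isotopy. To stay in a given disc bundle, first scale $e_{\tau,P}$ down fibrewise and then use the scaled formal isotopy. ∎

**Lemma 3.2 (averaging).** *Let $P^j=(\varphi,z^j,p^j)$, $0\le j\le N$, be patterns with the same map $\varphi$. Suppose that every convex combination of them is a pattern with injective front. Let $(\theta_0,\dots,\theta_N)$ be a smooth map from $S_c$ to the standard simplex, and put*
$$z_t=\sum_j\theta_j(t)z^j,\qquad \bar p_t=\sum_j\bar\theta_j(t)p^j.$$
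*Then*
$$\Gamma(t,y)=\big(t,\varphi(y);\ z_t(y)\,dt+\bar p_t(y)\cdot dx\big),$$
*extended by the zero section, is an exact Lagrangian embedding $L\to T^*_\beta L$.*

*Proof.* Since $e^{-s}ds$ is a probability measure, $\bar\theta(t)$ lies in the simplex. Put $\bar z_t=\sum_j\bar\theta_j(t)z^j$. Then $(\varphi,\bar z_t,\bar p_t)$ is a pattern for each $t$, and
$$d_{-dt}\bar z=(\partial_t\bar z_t+\bar z_t)\,dt+d_y\bar z_t=z_t\,dt+\bar p_t\cdot d\varphi=\Gamma^*\lambda_0 .$$
The primitive $\bar z$ vanishes near the boundary of the tube, so it extends by zero.

The map $\Gamma$ is injective because each front $(\varphi,z_t)$ is injective. A vector in $\ker d\Gamma$ is tangent to some $\{t\}\times D$ and is killed by $d\varphi$ and $d\bar p_t$. It is then also killed by $d\bar z_t=\bar p_t\cdot d\varphi$. It is zero because $(\varphi,\bar z_t,\bar p_t)$ is an immersion. ∎

## 4. Convex families of zigzags

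We measure 1-jets by $|(z,p)|=\max(|z|,|p|)$.

**Lemma 4.1.** *Let $V$ be $L$ or $D$. Let $\sigma^1,\dots,\sigma^N$ be sections of $J^1V$ vanishing near $\partial V$, and let $\delta>0$. There are finitely many disjoint smooth closed balls $B_i\subset\operatorname{int}V$, of arbitrarily small diameter, and functions $h^j$ on $V$ vanishing near $\partial V$, such that $|j^1h^j-\sigma^j|<\delta$ outside $\bigcup_i\operatorname{int}B_i$ for all $j$.*

*Proof.* Apply (HA), relative to $\partial V$, to the single section $(\sigma^1,\dots,\sigma^N)$ of $J^1(V,\mathbb R^N)$ and the codimension-one skeleton $A$ of a fine triangulation. Cut off the resulting functions, keeping them unchanged on an open neighbourhood $O$ of $\psi(A)$. For each top-dimensional simplex $\Delta$, choose a smooth ball in $\psi(\operatorname{int}\Delta)$ whose interior contains $\psi(\Delta)\setminus O$. ∎

**A one-dimensional zigzag.** Fix a smooth function $\rho\geq0$ on $[0,1]$ that is positive exactly on $I=(\frac15,\frac45)$. Fix a nonzero smooth function $a$ supported in $[\frac25,\frac35]$ with $|a|\le\frac1{10}$. For large $R$, let $x_*$ be a Morse function obtained from $r+a(r)\sin(Rr)$ by a $C^1$-small perturbation supported in $I$. Put
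$$p_*=\frac{\rho\,x_*'}{\int_0^1\rho\,(x_*')^2},\qquad z_*(r)=\int_0^rp_*\,x_*' .$$
These functions have the following properties.

* **(Z1)** The function $x_*$ maps $(0,1)$ to itself. The triple $(x_*,z_*,p_*)$ equals $(r,0,0)$ on $[0,\frac15]$ and $(r,1,0)$ on $[\frac45,1]$.
* **(Z2)** The function $z_*$ is strictly increasing on $\bar I$, because $z_*'$ is a positive multiple of $\rho(x_*')^2$. At a critical point of $x_*$ we have $z_*'=0$ and $p_*'\neq0$.
* **(Z3)** We have $\sup|p_*|=O(1/R)$, because the numerator is $O(R)$ and the denominator grows like $R^2$.

Put $x_s=(1-s)x_*+sr$ for $s\in[0,1]$. By (Z1) and (Z2), each $(x_s,z_*)$ is injective and each $(x_s,z_*,p_*)$ is a smooth embedding.

**Lemma 4.2.** *Let $\sigma^0=0,\sigma^1,\dots,\sigma^N$ be sections of $J^1D$ vanishing near $\partial D$, and let $\delta>0$. There are patterns $P^j=(\varphi,z^j,p^j)$, with a common $\varphi$, such that:*

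1. *$|\varphi(y)-y|<\delta$ and $|(z^j,p^j)-\sigma^j\circ\varphi|<4\delta$;*
2. *every convex combination of the $P^j$ is a pattern with injective front;*
3. *$P^0$ is smoothly isotopic to the zero section, with compact support in $\operatorname{int}D$, through embeddings that satisfy the bounds (1) for $\sigma^0=0$.*

*Proof.* Take $B_i$ and $h^j$ from Lemma 4.1, and put $h^0=0$. Let $\ell_i^j$ be the affine function whose 1-jet equals $\sigma^j$ at a chosen point of $B_i$. We take the balls so small that their diameters are less than $\delta$ and $|j^1\ell^j_i-\sigma^j|<\delta$ on $B_i$.

Choose collars $C_i=\partial B_i\times[0,1]\subset B_i$, with coordinates $(w,r)$ and $r=0$ on $\partial B_i$. Take them so thin that $|j^1h^j-\sigma^j|<\delta$ still holds on them. On $C_i$, the function
$$q^j=\ell^j_i+3\delta-h^j$$
takes values in $(\delta,5\delta)$. By (Z3), choose $R$ so that $\sup|p_*|<1$ and $\sup|p_*|\cdot\sup|dr|<\frac12$ on every collar.

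Outside the collars let $\varphi=\mathrm{id}$. Let $P^j=j^1h^j$ outside the balls, and $P^j=j^1(\ell_i^j+3\delta)$ on $B_i\setminus C_i$. On $C_i$ put $\varphi(w,r)=(w,x_*(r))$ and
$$z^j=h^j+z_*(r)\,q^j,\qquad p^j=dh^j+z_*(r)\,dq^j+p_*(r)\,q^j\,dr. \tag{4.1}$$
Here $h^j$, $q^j$ and the covectors $dh^j$, $dq^j$, $dr$ are evaluated at $\varphi(w,r)$. The pieces fit smoothly by (Z1). The identity $z_*'=p_*x_*'$ gives $dz^j=p^j\cdot d\varphi$.

For (1), the jet (4.1) is a convex combination of $j^1h^j$ and $j^1\ell^j_i$ at $\varphi(w,r)$, plus $(3\delta z_*,\,p_*q^jdr)$. The convex combination is within $\delta$ of $\sigma^j\circ\varphi$, and the added term has norm at most $3\delta$. The estimate outside the collars is immediate.

For (2), a convex combination of the $P^j$ has the form (4.1) on each collar, for some functions $h$ and $q$ with $q>0$. Two distinct points with the same image under $\varphi$ lie in one collar and have the same $w$ and $x_*(r)$. They have different values of $z_*(r)$, and hence of $z$. So the front is injective.

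The kernel of $d\varphi$ is nonzero only where $x_*'=0$, and there it is spanned by $\partial_r$. At such a point, (Z2) gives $\partial_rp=p_*'\,q\,dr\neq0$. So the combination is an embedding.

For (3), on a collar we have $P^0=\big((w,x_*(r)),\,3\delta z_*(r),\,3\delta p_*(r)\,dr\big)$. Replacing $x_*$ by $x_s$ gives an isotopy to a section of $J^1D$. Then scale this section to zero. ∎

## 5. Approximating graphs of arbitrary 1-forms

**Proposition 5.1.** *Let $\mu_k$, $k\in K$, be any family of 1-forms on $L$. Let $\tau_0$ be a tube and $\varepsilon>0$. There are a tube $\tau$ isotopic to $\tau_0$, a pattern $P$, and a family of exact Lagrangian embeddings $e_k:L\to T^*_\beta L$ such that:*

* **(a)** *$\operatorname{dist}(\pi e_k(y),y)<\varepsilon$ and $|e_k(y)-\mu_k(\pi e_k(y))|<\varepsilon$ for all $y$ and $k$;*
* **(b)** *$e_k=e_{\tau,P}$ whenever $\mu_k=0$;*
* **(c)** *$e_{\tau,P}$ is smoothly isotopic to the zero section through embeddings that satisfy (a) for $\mu=0$;*
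* **(d)** *if $n\geq3$, then $P$ is loose and formally trivial.*

*Proof.* We use the following observation twice.

$(*)$ Let $\sigma_k$ be a family of sections of a normed vector bundle over a compact manifold, and let $\delta>0$. There are $\sigma^0=0$, members $\sigma^1,\dots,\sigma^N$ of the family, and a partition of unity $\theta_j$ on the parameter space, such that
$$\Big\|\sigma_k-\sum_j\theta_j(k)\sigma^j\Big\|_{C^0}<\delta,\qquad \theta_0(k)=1\ \text{ whenever }\sigma_k=0 .$$
To see this, cover the parameter space by $\{\|\sigma_k\|<\delta\}$ and finitely many sets $\{\sigma_k\ne0,\ \|\sigma_k-\sigma^j\|<\delta\}$.

*Step 1: move the error into a tube.* Apply $(*)$ to $\mu_k$, obtaining forms $\mu^j$ and a partition of unity. Apply Lemma 4.1 to the sections $(0,\mu^j)$, $j\ge1$, of $J^1L$. This gives disjoint balls and functions $h^j$ such that $\mu^j-d_\beta h^j$ is as small as we wish outside a compact subset of the interiors of the balls.

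Multiply $\mu^j-d_\beta h^j$ by a cutoff function that equals $1$ on this compact set and is supported in the balls. Call the result $\nu^j$, and put $h^0=0$ and $\nu^0=0$. Combining these with the partition of unity gives families $h_k$ and $\nu_k$ with
$$|\mu_k-d_\beta h_k-\nu_k|<\varepsilon/2. \tag{5.1}$$
Both $h_k$ and $\nu_k$ vanish when $\mu_k=0$. All $\nu_k$ are supported in one finite union of disjoint balls.

Since $L$ is connected and $n\geq2$, a diffeotopy moves these balls into the interior of the image of $\tau_0$. Applying its inverse to $\tau_0$ gives a tube $\tau$ whose interior contains the balls. We now fix $\tau$. The model metric and norm over the tube are uniformly equivalent to those coming from $L$, so it suffices to make the remaining errors small in the model.

*Step 2: approximate inside the tube.* In the model write $\nu_k=a_{k,t}(x)\,dt+b_{k,t}(x)\cdot dx$. Consider the sections
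$$\sigma_{k,t}=\big(a_{k,t},\ \partial_tb_{k,t}+b_{k,t}\big)$$
of $J^1D$, parametrized by $K\times S_c$. They vanish near $\partial D$. For small $\delta$, apply $(*)$ to obtain $\sigma^j$ and $\theta_j(k,t)$. Apply Lemma 4.2 to obtain patterns $P^j$. Then $(z_{k,t},p_{k,t})=\sum_j\theta_j(k,t)(z^j,p^j)$ satisfies
$$|z_{k,t}-a_{k,t}\circ\varphi|<5\delta,\qquad |p_{k,t}-(\partial_tb_{k,t}+b_{k,t})\circ\varphi|<5\delta .$$
The map $\varphi$ does not depend on $t$, and the operator (3.1) does not increase the supremum norm. Applying it to the second difference gives
$$|\bar p_{k,t}-b_{k,t}\circ\varphi|<5\delta .$$
So the exact Lagrangian embeddings $\Gamma_k$ of Lemma 3.2 approximate $\nu_k$ as closely as we wish. When $\mu_k=0$ we have $\theta_0(k,\cdot)\equiv1$, and so $\Gamma_k=e_{\tau,P^0}$.

Let $e_k$ be the fibrewise translate of $\Gamma_k$ by $d_\beta h_k$. For small $\delta$, inequality (5.1) and Lemma 4.2(3) give (a), (b) and (c) with $P=P^0$.

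*Step 3: correct the formal class when $n\ge3$.* All the sections $\sigma_{k,t}$, the patterns $P^j$, and the isotopy of Lemma 4.2(3) are trivial outside a ball $D'\subset\operatorname{int}D$. Choose a tiny ball $D''\subset\operatorname{int}D\setminus D'$.

Carry the Legendrian structure of $P^0$ along its smooth isotopy to the zero section. This gives a formal Legendrian structure on the zero section. Such a structure is a map $D\to Y$, where $Y$ is the homotopy fibre of the inclusion of Legendrian monomorphisms in all monomorphisms $\mathbb R^m\to\mathbb R^{2m+1}$. Our map equals the base point outside $D'$, so it defines a class in $\pi_m(Y)$.

Put on the zero section over $D''$ a formal structure representing the inverse class. By (LL), realize it by a loose Legendrian $P'$ in $J^1(\operatorname{int}D'')$. Let $P$ equal $P'$ over $D''$ and $P^0$ elsewhere. Then $P$ is loose and formally trivial.

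After scaling $(z,p)$, both $P'$ and its smooth isotopy to the zero section are arbitrarily small. Over $S_c\times D''$, every $\Gamma_k$ is the zero section and every $\nu_k$ vanishes. Replace that piece of $\Gamma_k$ by $S_c\times P'$ before translating by $d_\beta h_k$. This gives (d) and preserves (a), (b) and (c). ∎

## 6. Neighbourhoods and stabilization

### Polarizations

A *polarization* of an embedding $g:L\to X$ is a Lagrangian subbundle $F\subset g^*TX$ complementary to $dg(TL)$. The embedding itself need not be Lagrangian.

At each point, the monomorphisms transverse to $F$ fibre over $\operatorname{Iso}(TL,g^*TX/F)$ with affine fibres. The Lagrangian ones form a nonempty affine subspace of each fibre, so they are a deformation retract. Hence $dg$ can be deformed to a Lagrangian monomorphism while staying transverse to $F$, uniquely up to homotopy. Thus a family of polarized embeddings determines a homotopy class of families of formal Lagrangian embeddings.

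Fix $J$ compatible with $\omega$. The complexification of a totally real monomorphism has a polar decomposition $UH$. Here $U:TL\otimes\mathbb C\to g^*TX$ is unitary and $H$ is positive Hermitian. Put $H_s=(1-s)H+s\,\mathrm{id}$.

The path $UH_s|_{TL}$ consists of totally real monomorphisms and ends at a Lagrangian one. If the initial monomorphism is Lagrangian, then $H$ is real and the whole path is Lagrangian. So formal totally real and formal Lagrangian embeddings form homotopy equivalent spaces.

The path is transverse to the Lagrangian subbundle $F=U(iTL)$. Indeed, if $H_sv=iw$ with $v,w$ real, then $\operatorname{Re}\langle H_sv,v\rangle=0$, so $v=0$. A totally real embedding therefore has a canonical polarization, which determines its formal class. Now (TR) gives the following.

**Lemma 6.1.** *Every family of formal Lagrangian embeddings is homotopic, with arbitrarily $C^0$-small underlying isotopies, to the family determined by polarized embeddings $(g_k,F_k)$. The embeddings need not be changed over a closed set of parameters near which the family is genuinely Lagrangian.*

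### Neighbourhoods

For the rest of this section $X$ is exact.

**Lemma 6.2.** *Let $(g_k,F_k)$ be a family of polarized embeddings with $g_k^*\eta=\beta+d\phi_k$. Let $z_k$ be any family of functions on $L$, and put*
$$\mu_k=e^{-\phi_k}g_k^*\lambda-d_\beta z_k .$$
*For some $\varepsilon>0$ there is a family of exact maps*
$$\Psi_k:\{\xi\in T^*_\beta L:\ |\xi-\mu_k(\pi\xi)|<\varepsilon\}\to X,\qquad \Psi_k\circ\mu_k=g_k .$$
*They carry the vertical polarizations of the graphs to polarizations homotopic, as a family, to $F_k$.*

*Proof.* All choices below can be made smoothly in $k$, which we suppress. We have $\mu^*\omega_0=d_\beta\mu=e^{-\phi}g^*\omega$. The form $\omega_0$ identifies the vertical bundle along the graph with $T^*L$, and $e^{-\phi}\omega$ identifies $F$ with $T^*L$. This gives a symplectic bundle isomorphism
$$(\mu^*T(T^*L),\omega_0)\to(g^*TX,e^{-\phi}\omega)$$
that takes $d\mu$ to $dg$ and the vertical bundle to $F$.

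Choose an embedding $\Psi'$ of a tubular neighbourhood of the graph with $\Psi'\circ\mu=g$ and with this differential along the graph. Then $\Psi'^*\eta=\beta+d\phi'$, where $\phi'\circ\mu=\phi$.

The form $e^{-\phi'}\Psi'^*\lambda-\lambda_0-d_\beta(z\circ\pi)$ pulls back to zero on the graph. At points of the graph it therefore agrees with $d_\beta\kappa$ for some function $\kappa$ that vanishes on the graph. Subtract $d_\beta\kappa$ and call the result $\zeta$. Both $\zeta$ and $d_\beta\zeta$ vanish at all points of the graph.

Put $\lambda_s=\lambda_0+s\zeta$. Near the graph, define $V_s$ by $\iota_{V_s}d_\beta\lambda_s=-\zeta$. Its flow $\psi_s$ fixes the graph and exists near it up to time one. We have $\psi_s^*\beta=\beta+dv_s$, where $v_0=0$ and $\dot v_s=\beta(V_s)\circ\psi_s$. By (2.1),
$$\frac d{ds}\big(e^{-v_s}\psi_s^*\lambda_s\big)=d_\beta\big(e^{-v_s}\psi_s^*(\lambda_s(V_s))\big).$$
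So $\Psi=\Psi'\circ\psi_1$ is an exact map. Along the graph $d\psi_s$ preserves $\omega_0$, which gives the homotopy of polarizations. ∎

### Stabilization

Let $f_k$ be a family in $\mathcal L$, and let $\beta$ represent the fixed class in $H^1(L;\mathbb R)$. Choosing $z_k$ to be the primitives in Lemma 6.2 gives $\mu_k=0$. We obtain *Weinstein neighbourhoods*: exact maps $\Psi_k$ defined near the zero section and restricting to $f_k$ on it. For a tube $\tau$ and a pattern $P$, define
$$S_{\tau,P}f_k=\Psi_k\circ(r\,e_{\tau,P}),$$
where $r>0$ is small and acts by fibrewise multiplication.

**Lemma 6.3.** *This defines a map $S_{\tau,P}:[K,\mathcal L]\to[K,\mathcal L]$ that depends only on the isotopy class of $\tau$ and the Legendrian isotopy class of $P$.*

*Proof.* Varying $r$, $\tau$ or $P$ gives a homotopy in $\mathcal L$. A homotopy of $f_k$ can be covered by Weinstein neighbourhoods. It remains to compare two choices of $\Psi_k$.

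Two choices differ by exact maps $\Theta$ that fix the zero section pointwise. The conformal factor of $\Theta$ is a constant $C>0$ on the zero section, since $\Theta$ preserves $\beta$ there. So $d\Theta$ acts on the normal bundle as multiplication by $C$. Hence the exact maps $\Theta_s(\xi)=s^{-1}\Theta(s\xi)$ extend smoothly to $s=0$, with $\Theta_0(\xi)=C\xi$.

The exact Lagrangians $r\,(\Theta_s\circ e_{\tau,P})$, $0\le s\le r$, join $rC\,e_{\tau,P}$ to $\Theta\circ(r\,e_{\tau,P})$. They stay within $O(r)$ of the zero section and depend smoothly on $k$. ∎

For $n\ge3$, (LL) shows that there is exactly one loose formally trivial pattern $P$ up to Legendrian isotopy. For this $P$ write $S_\tau=S_{\tau,P}$. By Lemma 3.1, $S_\tau$ preserves formal classes. By making the tube thin and $r$ small, we can choose $S_\tau f$ arbitrarily $C^0$-close to $f$.

## 7. Proofs of Theorems A and B

### Proof of Theorem A

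The two conditions hold for Lagrangians and are invariant under isotopy, so they are necessary.

Conversely, assume that they hold. The cohomology of $d_\eta$ is cohomology with local coefficients, so it is homotopy invariant. Hence $\omega$ is $d_\eta$-exact on a tubular neighbourhood of $f(L)$. If $X$ is not exact, replace it by this neighbourhood.

We treat a whole family of formal Lagrangian embeddings, parametrized by $K$. Lemmas 6.1 and 6.2 provide $g_k$, $\mu_k$ and $\Psi_k$. Apply Proposition 5.1, with small $\varepsilon$, to the family $s\mu_k$ parametrized by $K\times[0,1]$. We obtain $e_{k,s}$ with $e_{k,0}=e_{\tau,P}$. Then
$$f_k'=\Psi_k\circ e_{k,1}$$
is a family of exact Lagrangian embeddings.

Let $W=\{|\xi|<\varepsilon\}$, and let $\hat e_{k,s}:L\to W$ be the fibrewise translate of $e_{k,s}$ by $-s\mu_k$. Follow the isotopy (c) from the zero section to $e_{\tau,P}=\hat e_{k,0}$, and then follow $\hat e_{k,s}$. Translate this isotopy by $\mu_k$ and apply $\Psi_k$. The result is an isotopy from $g_k$ to $f'_k$. By (a) and (c), its $C^0$-size tends to zero with $\varepsilon$. This proves (1) and (2).

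For (3), let $n\geq3$. On $W$ consider the nondegenerate forms
$$\omega_{k,s}=\omega_0+s\,\pi^*d_\beta\mu_k,$$
which are the pullbacks of $\omega_0$ under translation by $s\mu_k$. There are two families of formal $\omega_{k,s}$-Lagrangian embeddings in $W$. One consists of the genuine Lagrangians $\hat e_{k,s}$. The other is the zero section with its vertical polarization. For $s=0$ these families are formally homotopic, by (d) and Lemma 3.1.

Choose bundle automorphisms $A_{k,s}$ of $TW$ that carry $\omega_{k,s}$ to $\omega_{k,1}$, with $A_{k,1}=\mathrm{id}$. Append to a formal $\omega_{k,s}$-Lagrangian structure the path $A_{k,s'}\Phi_1$, with $s'$ running from $1$ to $s$. This converts it continuously into a formal $\omega_{k,1}$-Lagrangian structure. It follows that the two families are also formally homotopic for $s=1$.

Translating by $\mu_k$ and applying $\Psi_k$ shows that $f_k'$ lies in the formal class of $(g_k,F_k)$, which is the prescribed class. ∎

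### Proof of Theorem B

Fix a tube $\tau_0$ and write $S=S_{\tau_0}$. We have just shown that $[K,\mathcal L]\to[K,\mathcal F]$ is surjective. Since $S$ preserves formal classes, the restriction to the image of $S$ is also surjective.

Next we prove:

$(**)$ *If two families $f^0_k,f^1_k$ in $\mathcal L$ are homotopic in $\mathcal F$, then $Sf^0=Sf^1$ in $[K,\mathcal L]$.*

Make the formal homotopy constant near its ends. Lemma 6.1 gives polarized embeddings $g_{k,s}$ with $g_{k,i}=f^i_k$ for $i=0,1$. In Lemma 6.2 choose $z_{k,s}$ to interpolate between the primitives at the two ends. Then $\mu_{k,0}=\mu_{k,1}=0$.

Apply Proposition 5.1 to $\mu_{k,s}$ and $\tau_0$. The maps $\Psi_{k,s}\circ e_{k,s}$ form a homotopy in $\mathcal L$. By (b), its ends are $\Psi_{k,i}\circ e_{\tau,P}$, which represent $S_{\tau,P}f^i$. The tube $\tau$ is isotopic to $\tau_0$, and $P$ is loose and formally trivial. So $S_{\tau,P}=S$ by Lemma 6.3, and $(**)$ follows.

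Applying $(**)$ to $f$ and $Sf$ gives $S^2=S$. Then $(**)$ says that the forgetful map is injective on the image of $S$.

It remains to compare two tubes $\tau$ and $\tau'$. Since $n\ge3$, we can make them disjoint by an isotopy. The embedding $e_{\tau',P}$ is the zero section near $\tau$, with primitive zero there. In the proof of Lemma 6.2, applied to $e_{\tau',P}$, we may therefore take $F$ vertical, $\Psi'=\mathrm{id}$ and $\zeta=0$ near $\tau$. So $e_{\tau',P}$ has a Weinstein neighbourhood that is the identity over $\tau$.

Consequently $S_\tau S_{\tau'}f$ is obtained by inserting $P$ along both tubes in one Weinstein neighbourhood of $f$. This description is symmetric in the two tubes. By $(**)$,
$$S_\tau f=S_\tau S_{\tau'}f=S_{\tau'}S_\tau f=S_{\tau'}f. \qquad∎$$

**Dimension four.** The proof of $(**)$ used $n\geq3$ only to identify the pattern. For $n=2$ it shows that if $f^0,f^1\in\mathcal L$ are formally isotopic and $\tau$ is any tube, then $S_{\tau,P}f^0$ and $S_{\tau,P}f^1$ are Hamiltonian isotopic for some smoothly unknotted pattern $P$.

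## 8. Applications

### Proof of Corollary C

We start with two topological facts.

*Removing double points.* Let $n\geq3$, and consider a generic immersion of an oriented $L$ in an oriented $2n$-manifold that is surjective on $\pi_1$. The Whitney trick cancels any two double points of opposite sign, because surjectivity lets us choose the Whitney circle to be contractible. If $n$ is odd, the sign of a double point changes with the order of its branches, so any two double points can be cancelled.

*Dimension three.* If $L^3$ is orientable and $f^*TX$ is a trivial complex bundle, then every embedding $f:L\to X^6$ underlies a formal Lagrangian embedding. Indeed, after trivializing both bundles, $df$ becomes a map to the Stiefel manifold $V_{6,3}=SO(6)/SO(3)$. This space is 2-connected, so the map factors up to homotopy through the collapse $L\to S^3$. The maps
$$\pi_3U(3)\to\pi_3SO(6)\to\pi_3V_{6,3}$$
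are surjective, since $\pi_3(SO(6)/U(3))=\pi_3(\mathbb{CP}^3)=0$ and $\pi_2SO(3)=0$. So $df$ deforms into $U(3)$, that is, to a Lagrangian monomorphism.

In (1) and (2), surjectivity on $\pi_1$ gives $u^*[\beta]\ne0$. The tangent bundle of $T^*_\beta M$ is isomorphic to $\pi^*TM\otimes\mathbb C$, because the vertical bundle is Lagrangian.

(1) Take a generic immersion $L\to T^*M$ homotopic to $u$. Add a local double point if necessary to make their number even, and cancel them all. Since $M$ is parallelizable, the resulting embedding is formally Lagrangian. Apply Theorem A.

(2) The bundle condition is equivalent to the existence of a Lagrangian monomorphism covering $u:L\to M\subset T^*M$. Given one, Smale–Hirsch theory provides a generic immersion whose differential is homotopic to it.

The normal Euler number of any such immersion is $\epsilon_n\chi(L)$, where the sign $\epsilon_n$ depends only on $n$. Likewise $M\cdot M=\epsilon_n\chi(M)$. If $I$ is the signed number of double points, then
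$$(\deg u)^2\epsilon_n\chi(M)=[L]\cdot[L]=\epsilon_n\chi(L)+2I.$$
This proves necessity. Conversely, the stated equality gives $I=0$, so the immersion is regularly homotopic to an embedding. That embedding is formally Lagrangian, and Theorem A applies.

(3) An embedded loop in $X$ with nonzero $\eta$-period has a neighbourhood $S^1\times\mathbb R^5$, over which $TX$ is a trivial complex bundle. Choose a map $L\to S^1$ that is nonzero on $H^1$, and an embedding $L\to\mathbb R^5$, which exists by [Hi]. Together they give an embedding $f$ with $[f^*\eta]\neq0$. It is formally Lagrangian. The form $\omega$ is $d_\eta$-exact on $S^1\times\mathbb R^5$, which has the homotopy type of a circle. Apply Theorem A.

(4) A Lagrangian surface has $TX|_L\cong TL\otimes\mathbb C$ and normal Euler number $-\chi(L)$, so the conditions are necessary.

Conversely, the first condition lets us trivialize $TX|_L$ as a complex bundle. The Grassmannian of oriented planes in $\mathbb C^2$ is $S^2\times S^2$, and the Lagrangian planes form $(\text{equator})\times S^2$. The first component of the Gauss map pulls $TS^2$ back to a bundle of Euler number $\pm(\chi(L)+L\cdot L)=0$. So it has degree zero and deforms into the equator. Thus $L$ is formally Lagrangian.

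By Poincaré duality, the second cohomology of $d_\eta$ on $L$ is dual to the kernel of $d_{-\eta}$ on functions, which is zero. Apply Theorem A. ∎

### Proof of Corollary D

Let $f_1$ be smoothly isotopic to $f$. The isotopy gives $f_1$ a formal Lagrangian structure in the class of $f$. By Theorem A there is an exact Lagrangian $f'$ in that class, arbitrarily $C^0$-close to $f_1$. Choose $Sf'$ to be $C^0$-close to $f'$. By Theorem B, the loose embeddings $Sf'$ and $f$ are Hamiltonian isotopic.

If $\chi(L)=0$, the normal bundle $T^*L$ has a nowhere zero section. So $f_1(L)$ can be chosen disjoint from $f(L)$. ∎

### Looseness cannot be omitted

For bases of the form $N\times S^1$, Currier [Cu1] observed that stabilized Legendrians give exact Lagrangians without generating functions. The same obstruction applies over every base.

**Proposition 8.1.** *Let $M$ be closed and connected, with $n\geq2$ and $[\beta]\neq0$. For $\tau$ and $P$ as constructed in Proposition 5.1, the Lagrangian $e_{\tau,P}(M)\subset T^*_\beta M$ is not Hamiltonian isotopic to the zero section. In particular, for $n\geq3$ the zero section is not loose.*

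*Proof.* An exact Lagrangian with primitive $z$ lifts to a Legendrian in $J^1M$ by $(q,\xi)\mapsto(q,z,\xi+z\beta)$. A Hamiltonian isotopy from the zero section would lift to a Legendrian isotopy. By Chekanov's theorem [Ch], the lift of $e_{\tau,P}(M)$ would then have a generating function quadratic at infinity. Its fibrewise minimax would be a continuous function on $M$ whose graph lies in the front.

Over an arc $\{t\}\times\{w\}\times[0,1]$ crossing one of the collars of Lemma 4.2, the front is the injective curve $(x_*,z_*)$, up to multiplying heights by a positive function on the arc. A continuous section gives a continuous right inverse of $x_*$ that fixes $0$ and $1$. This inverse is surjective, so $x_*$ is injective. But $\int p_*\,dx_*=1$ and $\sup|p_*|<1$, so the total variation of $x_*$ exceeds $1$. This is a contradiction.

For $n\geq3$, the embedding $e_{\tau,P}$ represents the stabilization of the zero section. Since $S^2=S$, a loose Lagrangian is Hamiltonian isotopic to its stabilization. So the zero section is not loose. ∎
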